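# Counting colourings and independent sets in graphs of large girth with one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyopadhyay and Gamarnik found the free energy of proper $q$-colourings of graphs with large girth and maximum degree at most $q-1$. They also found the free energy of the hard-core model on regular graphs of large girth below the uniqueness threshold. Their proofs quote the tree theorems of Jonasson (which is computer-assisted) and Kelly. We give a short proof of both results in their full range, including the tree theorems. In both models, decay of correlations follows from the inequality
$$2(X-1)(1-Y)\le (X-1)\log X+(Y-1)\log Y .$$

## 1. Results and earlier proofs

Let $G$ be a simple graph with $n$ vertices and $m$ edges. Let $P_q(G)$ be its number of proper $q$-colourings, and let $Z_\lambda(G)=\sum_I\lambda^{|I|}$, summed over independent sets. Let $b_t(G)$ be the number of vertices whose ball of radius $t$, as an induced subgraph, is not a tree. Such a ball contains a cycle of length at most $2t+1$. So $b_t(G)=0$ if the girth is at least $2t+2$.

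Fix $r\ge2$, the case of smaller degree being trivial. Put $\lambda_c=(r-1)^{r-1}/(r-2)^r$, with $\lambda_c=\infty$ if $r=2$.

**Theorem A.** *In each case below there are constants $C$ and $\theta\in(0,1)$, depending only on $(r,q)$ or $(r,\lambda)$, such that the bound holds for all $t\ge1$.*

*(i) Let $q\ge r+1$. Every graph $G$ of maximum degree at most $r$ satisfies*
$$\Big|\log P_q(G)-n\log q-m\log\big(1-\tfrac1q\big)\Big|\le C\big(n\theta^t+b_t(G)\big).$$

*(ii) Let $0<\lambda<\lambda_c$, and let $x\in(0,1)$ solve $x=1/(1+\lambda x^{r-1})$. Every $r$-regular graph $G$ satisfies*
$$\Big|\log Z_\lambda(G)-n\log\big(x^{-r/2}(2-x)^{-(r-2)/2}\big)\Big|\le C\big(n\theta^t+b_t(G)\big).$$

A family of graphs has *large girth* if its $n$-vertex members have girth at least $f(n)$, where $f(n)\to\infty$.

**Theorem B.** *Fix $\varepsilon>0$ and a family of graphs with large girth and maximum degree at most $4$. On this family, $\log Z_1(G)$ can be computed to within a factor $1\pm\varepsilon$ in deterministic polynomial time.*

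Theorem A implies Theorems 2–6 of Bandyopadhyay and Gamarnik [BG], as we check in Section 5. Theorem B is their Theorem 1.

### Earlier proofs

**Colourings.** The difficulty is to show that, for $q\ge r+1$, the root of a deep tree is almost uniformly coloured whatever the colours on the boundary.

- [BG] quote this from Jonasson [Jon], whose proof needs computer verification for $q\le1000$ (see [CLMM, §1]). They extend it to irregular trees by appeal to his proof, and they treat regular graphs by a rewiring construction.
- Borgs, Chayes, Kahn and Lovász [BCKL, Remark 1] removed the rewiring, but still quote Jonasson.
- Abért and Hubai [AH] gave a proof through chromatic roots, with an explicit error term, when $q$ exceeds a constant multiple of $r$. Chen, Liu, Mani and Moitra [CLMM] proved strong spatial mixing on trees for $q\ge r+3$. Neither result reaches $q=r+1$.
- Wu, Xu and Yang [WXY] recently determined the uniqueness threshold of the antiferromagnetic Potts model on regular trees. This much more general theorem includes Jonasson's. They use a convex exponential potential whose exponent is tuned to the degree. To show that it decreases, they solve a maximisation problem on the simplex, analyse a family of scalar functions, and treat vectors with one large coordinate separately. A compactness argument then gives convergence.

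**Independent sets.** For regular graphs, [BG] combine rewiring with Kelly's tree theorem [Kel]. Dembo, Montanari and Sun [DMS] instead derive the free energy from tree uniqueness by interpolation. The proof of Theorem B in [BG] is computer-assisted. Weitz [Wei] proved a stronger algorithmic result with no girth assumption. See [LLY] and [CJ] for later proofs of tree estimates up to $\lambda_c$.

### What is new

The contribution is the proof.

1. For colourings, we show that the symmetrised relative entropy $\sum_c(p(c)-1/q)\log p(c)$ contracts along the tree recursion. With this choice the normalising constant cancels and the children decouple. After a rough bound on the marginals, what remains is Lemma 1, which has no parameters and a three-line proof. This proves Jonasson's theorem in about a page, for irregular trees and with an exponential rate. It needs no computer, no optimisation and no case analysis.
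2. The same lemma gives decay for the hard-core model for all $\lambda<\lambda_c$. A single edge-by-edge argument then yields both formulas, without rewiring or interpolation.
3. A one-line estimate replaces the computer search behind Theorem B.

The largest saving is the first, since fairly short proofs were already available for the hard-core model. We use AM–GM and Pinsker's inequality without proof. For random regular graphs we also use the standard fact that they have few short cycles.

Several ingredients are borrowed. Adding edges one at a time is the usual reduction for counting colourings [Jer]. The normalisation (1) below is reparametrisation at a belief-propagation fixed point [WJW]. AM–GM bounds on colouring marginals are standard; see for example [CLMM]. A one-step Lyapunov function, different from ours, is also the strategy of [WXY].

## 2. The inequality

For $X>0$ put $\varphi(X)=(X-1)\log X\ge0$.

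**Lemma 1.** *For all $X,Y>0$ we have $2(X-1)(1-Y)\le\varphi(X)+\varphi(Y)$.*

*Proof.* Let $\ell(s)=s-1-\log s\ge0$ and $g(X)=X\log X-2X+3-e^{1-X}$. Expanding both sides shows that
$$\varphi(X)+\varphi(Y)-2(X-1)(1-Y)=\ell(XY)+Y\,\ell\big(e^{1-X}/Y\big)+g(X).$$
Finally $g\ge0$, because $g(1)=g'(1)=0$ and $g''(X)=1/X-1/e^{X-1}\ge0$. ∎

## 3. From trees to graphs

### A common normalisation

We describe each model by a probability vector $\pi$ on a finite set of spins and a symmetric matrix $\psi\ge0$ such that
$$\sum_a\pi(a)\psi(a,b)=1\quad\text{for every spin } b. \tag{1}$$
For a graph $H$ of maximum degree at most $r$, with $n$ vertices and $m$ edges, put
$$W(H)=\sum_\sigma\ \prod_{v\in V(H)}\pi(\sigma_v)\prod_{uv\in E(H)}\psi(\sigma_u,\sigma_v).$$
Let $\mu_H$ be the probability measure on configurations $\sigma$ that is proportional to the summand.

*Colourings.* Take $\pi$ uniform on the $q$ colours and $\psi(a,b)=\frac q{q-1}\mathbf 1_{a\ne b}$. Then (1) holds, $\mu_H$ is uniform on proper colourings, and
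$$W(H)=\frac{P_q(H)}{q^n(1-1/q)^m}.$$

*Independent sets.* The spins are $0$ (vacant) and $1$ (occupied). Take
$$\pi=\frac{(1,\ 1-x)}{2-x},\qquad \psi=(2-x)\begin{pmatrix}x&1\\1&0\end{pmatrix}.$$
Then (1) holds. Since $1-x=\lambda x^r$,
$$W(H)=x^m(2-x)^{m-n}\sum_{I}\ \prod_{v\in I}\lambda x^{\,r-\deg_H v}.$$
So $\mu_H$ is a hard-core measure with all activities at most $\lambda$. If $G$ is $r$-regular, then $W(G)=\big(x^{r/2}(2-x)^{(r-2)/2}\big)^nZ_\lambda(G)$.

Both parts of Theorem A therefore follow from the single bound
$$|\log W(G)|\le C\big(n\theta^t+b_t(G)\big). \tag{2}$$
In Sections 3 and 4, all constants depend only on $(r,q)$ or $(r,\lambda)$.

### The statement on trees

Put $d=r-1$. Consider a rooted tree of depth at most $t$ in which every vertex has at most $d$ children. Fix the spins at depth $t$ arbitrarily. They extend to a configuration of positive weight: colour greedily towards the root, or leave all other vertices vacant.

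Define the *height* of a vertex $v$ to be $t$ minus its depth. Let $p_v$ be the law of the spin at $v$ in the model on the subtree formed by $v$ and its descendants, given the fixed spins. At height $0$ this is a point mass. At positive height, summing over the subtree of each child gives
$$p_v(a)\ \propto\ \pi(a)\prod_i\sum_b\psi(a,b)\,p_i(b). \tag{3}$$
Here and below, $i$ ranges over the children of $v$, and an empty product is $1$.

**Proposition 2.** *Under the hypotheses of Theorem A on $q$ or $\lambda$, there are $C$ and $\theta\in(0,1)$ such that $\|p_{\rm root}-\pi\|_1\le C\theta^t$ for all such trees and all fixed spins.*

We prove this in Section 4.

### Proof of Theorem A from Proposition 2

Start with the edgeless graph on $V(G)$, which has $W=1$, and add the edges of $G$ one at a time. Adding the edge $uv$ to the current graph $H$ multiplies $W$ by
$$R=\mathbb E_{\mu_H}\,\psi(\sigma_u,\sigma_v).$$

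The factor $R$ always lies between two positive constants. Clearly $R\le\max\psi$. For the lower bound, condition on all spins except $\sigma_u$, and note that $\deg_Hu\le d$. For colourings, $u$ has at least two available colours, so $R\ge1/2$. For independent sets, $u$ is vacant with probability at least $1/(1+\lambda)$, so $R\ge x/(1+\lambda)$.

Now suppose that the ball of radius $t$ around $u$ in $G$ is a tree. Then the ball of radius $t$ around $u$ in $H$ is a tree that does not contain $v$. When it is rooted at $u$, every vertex has at most $d$ children.

Condition on the spins of all vertices at $H$-distance at least $t$ from $u$, including those in other components. This fixes $\sigma_v$, and the conditional law of $\sigma_u$ is a root law $p$ as in Proposition 2. By (1), the conditional expectation of $\psi(\sigma_u,\sigma_v)$ is
$$1+\sum_a\big(p(a)-\pi(a)\big)\psi(a,\sigma_v)=1+O(\theta^t).$$
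Hence $R=1+O(\theta^t)$, and so $\log R=O(\theta^t)$.

This covers all but at most $r\,b_t(G)$ edges, and each remaining edge has $\log R=O(1)$. Summing over the at most $rn/2$ edges gives (2). ∎

## 4. Proof of Proposition 2

We may assume $t\ge3$. In each model we define numbers $J_v\ge0$ and find constants $C$ and $0<\gamma<1/d$ such that
$$J_v\le C\quad\text{and}\quad\|p_v-\pi\|_1^2\le CJ_v\qquad\text{at height}\ge3, \tag{4}$$
$$J_v\le\frac\gamma2\sum_i(J_v+J_i)\qquad\text{at height}\ge4. \tag{5}$$

This is enough. Let $\kappa=\gamma d<1$ and $M=\max_iJ_i$, with $M=0$ if $v$ has no children. Then (5) gives $J_v\le\frac\kappa2(J_v+M)$, and hence $J_v\le\kappa M$. By induction $J_{\rm root}\le C\kappa^{t-3}$. Now (4) gives the proposition with $\theta=\sqrt\kappa$.

### 4.1 Colourings

Put $N=q-1$, so that $N\ge2$ and $d\le N-1$. Recursion (3) reads
$$p_v(c)\ \propto\ A(c):=\prod_i\big(1-p_i(c)\big).$$
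We will twice use the bound
$$|\log(a/b)|\le\frac{|a-b|}{\sqrt{ab}}\qquad(a,b>0), \tag{6}$$
which is $|s|\le|\sinh s|$ for $a/b=e^{2s}$.

**Step 1: no colour is very likely.** We show that for every colour $c$,
$$\frac{p_v(c)}{1-p_v(c)}\le\frac3N\qquad\text{at height}\ge3. \tag{7}$$

Suppose that $1-p_i(b)\ge e^{-Kp_i(b)}$ for all children $i$ and colours $b$, where $K>0$. Apply AM–GM to the $N$ numbers $A(b)$ with $b\ne c$, and use $\sum_{i,b}p_i(b)\le N-1$. Since $A(c)\le1$, we get
$$\frac{p_v(c)}{1-p_v(c)}=\frac{A(c)}{\sum_{b\ne c}A(b)}\le\frac{e^{K(1-1/N)}}N. \tag{8}$$

- At height $\ge1$ we have $p_v(c)\le1/2$. Indeed, given the colours of its children, $v$ is uniform on at least two colours.
- At height $\ge2$ we may therefore take $K=\log4$, because $1-p\ge4^{-p}$ on $[0,\frac12]$ by convexity. So the odds in (8) are at most $4/N$. Equivalently, $1/(1-p_v(c))\le1+4/N$.
- At height $\ge3$ we may therefore take $K=\sqrt{1+4/N}$, because $-\log(1-p)\le p/\sqrt{1-p}$ by (6). With $s=1/N\le\frac12$,
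$$K^2(1-s)^2=1+2s-7s^2+4s^3\le1+2s-5s^2\le\tfrac65<(\log3)^2 .$$
So (8) gives (7).

**Step 2: contraction.** At height $\ge3$ we have $2^{-d}\le A(c)\le1$, so $p_v$ is positive. Put $X_v(c)=q\,p_v(c)$ and
$$J_v=\frac1q\sum_c\varphi\big(X_v(c)\big)=\sum_c\Big(p_v(c)-\frac1q\Big)\log A(c). \tag{9}$$
The two expressions agree because $\log X_v(c)-\log A(c)$ does not depend on $c$, while the coefficients $p_v(c)-1/q$ sum to zero.

The second expression gives $J_v\le d\log2$. The first is the sum of the two relative entropies between $p_v$ and $\pi$. By Pinsker's inequality, each of these is at least $\frac12\|p_v-\pi\|_1^2$. This proves (4).

Now let $v$ have height $\ge4$. Expand $\log A(c)$ in (9), and again discard a constant:
$$J_v=\sum_i\frac1q\sum_c\big(X_v(c)-1\big)\log\frac{q-X_i(c)}{q-1}. \tag{10}$$
Write $X=X_v(c)$ and $Y=X_i(c)$. By (7), $q-Y=q(1-p_i(c))\ge N(N+1)/(N+3)$. The logarithm in (10) has the sign of $1-Y$. So by (6) it equals $\beta(1-Y)$ for some $\beta$ with
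$$0\le\beta\le\gamma:=\sqrt{\frac{N+3}{N^2(N+1)}}.$$
Lemma 1 now gives
$$(X-1)\log\frac{q-Y}{q-1}=\beta(X-1)(1-Y)\le\frac\gamma2\big(\varphi(X)+\varphi(Y)\big).$$
Substituting this in (10) gives (5). Finally $\gamma d<1$, because
$$(N-1)^2(N+3)=N^2(N+1)-(5N-3)<N^2(N+1).$$
This proves Proposition 2 for colourings. ∎

### 4.2 Independent sets

Put $\gamma=1-x$. Then $\lambda=\gamma/(1-\gamma)^{d+1}$. This expression increases with $\gamma$ and equals $\lambda_c$ at $\gamma=1/d$. So the hypothesis $\lambda<\lambda_c$ says exactly that $\gamma<1/d$.

Define $z_v\in[0,\infty]$ by $p_v(1)/p_v(0)=\gamma z_v$, so that $z_v=1$ means $p_v=\pi$. Recursion (3) reads
$$z_v=\prod_i\frac1{x+\gamma z_i}. \tag{11}$$
Hence $z_v\le x^{-d}$ at height $\ge1$. Since $x+\gamma=1$, it follows that $x^{d^2}\le z_v\le x^{-d}$ at height $\ge2$.

For $z>0$ put
$$F(z)=1+\frac x\gamma\log(x+\gamma z).$$
Then $F(1)=1$. The inequality $\log s\ge1-1/s$ gives $F(z)\ge z/(x+\gamma z)>0$. Therefore
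$$0<(\log F)'(z)=\frac{x}{(x+\gamma z)F(z)}\le\frac xz .$$
Integrating from $1$ to $z$ shows that $\log F(z)$ lies between $0$ and $x\log z$.

At height $\ge3$, put $X_v=F(z_v)$ and $J_v=\varphi(X_v)$. At height $\ge4$, taking logarithms in (11) gives $x\log z_v=\gamma\sum_i(1-X_i)$. The numbers $X_v-1$, $\log X_v$ and $\log z_v$ have the same sign. So, using Lemma 1 in the last step,
$$J_v\le(X_v-1)\,x\log z_v=\gamma\sum_i(X_v-1)(1-X_i)\le\frac\gamma2\sum_i(J_v+J_i).$$
This is (5).

On $[x^{d^2},x^{-d}]$, the derivatives of $F$ and $\log F$ lie between positive constants. So $J_v$ lies between two positive constant multiples of $(z_v-1)^2$. Also $p_v(1)=\gamma z_v/(1+\gamma z_v)$, which gives $\|p_v-\pi\|_1\le2|z_v-1|$. This proves (4), and completes the proofs of Proposition 2 and Theorem A. ∎

## 5. The statements in [BG]

**Large girth (Theorems 2–4 of [BG]).** For girth at least $g\ge4$, take $t=\lfloor g/2\rfloor-1$ in Theorem A. The error per vertex is at most $C\theta^t$. It tends to $0$ as $g\to\infty$, uniformly in $G$.

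Part (ii) then gives Theorem 3 of [BG]. For $r=2,3,4,5$ we have $\lambda_c>1$, so $\lambda=1$ is allowed. The resulting limits of $Z_1(G)^{1/n}$, rounded to three decimals, are $1.618$, $1.546$, $1.494$ and $1.454$.

Part (i) with $m=rn/2$ gives Theorem 4. Theorem 2 is stated in terms of $\sum_k\log\big[q(1-1/q)^{r_k}\big]$, where $r_k$ is the degree of the $k$th vertex after the earlier vertices are deleted. Since $\sum_kr_k=m$, this is the expression in part (i).

That expression is at least $n(\log3-\frac12)$, because $r\log(1-1/q)\ge-1$. So it approximates $\log P_q(G)$ to within a factor $1\pm\varepsilon$ once the girth exceeds a constant. In a family of large girth, the graphs of smaller girth have bounded size and can be handled by enumeration. This is the approximation scheme in Theorem 2.

**Random regular graphs (Theorems 5 and 6 of [BG]).** For fixed $r$ and $k$, the number of cycles of length at most $k$ in a uniformly random $r$-regular graph on $n$ vertices is bounded in probability as $n\to\infty$ [JLR, Chapter 9]. Each vertex counted by $b_t$ is within distance $t$ of a cycle of length at most $2t+1$. So $b_t/n\to0$ in probability for every fixed $t$. Divide the bounds in Theorem A by $n$, let $n\to\infty$, and then let $t\to\infty$.

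## 6. Proof of Theorem B

Order the vertices $v_1,\dots,v_n$, and let $G_k=G-\{v_1,\dots,v_k\}$. The ratio $\rho_k=Z_1(G_k)/Z_1(G_{k-1})$ is the probability that $v_k$ is vacant in a uniformly random independent set of $G_{k-1}$. Moreover $\log Z_1(G)=-\sum_k\log\rho_k$.

Suppose that the girth is at least $2t+2$, where $t\ge2$. The ball of radius $t$ around $v_k$ in $G_{k-1}$ is a tree. Given the spins at depth $t$, the vacancy probabilities in its subtrees satisfy
$$y_v=\frac1{1+\prod_iy_i}.$$
In particular, they lie in $[\frac12,1]$ at positive height.

A non-root vertex has at most three children, and we give missing children the value $1$. For $a,b,c\in[\frac12,1]$, the gradient of $1/(1+abc)$ has $\ell^1$-norm
$$\frac{ab+bc+ca}{(1+abc)^2}\le\frac{1+2abc}{(1+abc)^2}=1-\Big(\frac{abc}{1+abc}\Big)^2\le\frac{80}{81}.$$
The first inequality holds because $ab+bc+ca-2abc$ is the probability that at least two of three independent events, of probabilities $a,b,c$, occur. At the root, the gradient has $\ell^1$-norm at most $4$.

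At height $1$, two boundary conditions give values that differ by at most $\frac12$. By the mean value theorem, their root values differ by at most $2(80/81)^{t-2}$.

Let $\hat\rho_k$ be the root value for the all-vacant boundary. For fixed $t$, it takes a bounded number of operations to compute. The true value $\rho_k$ is an average of root values, and both numbers are at least $\frac12$. Hence
$$\Big|\log Z_1(G)+\sum_k\log\hat\rho_k\Big|\le4n\,(80/81)^{t-2}.$$
The graph has an independent set of size at least $n/5$, so $\log Z_1(G)\ge\frac n5\log2$. A large enough constant $t=t(\varepsilon)$ therefore gives relative error less than $\varepsilon$. Graphs in the family with girth less than $2t+2$ have bounded size and are handled by enumeration. ∎
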